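\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{maincorollary}{Main Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\mmax}{\mu_{\max}}
\newcommand{\Oc}{\mathcal O}
\newcommand{\V}{\mathcal V}
\newcommand{\Q}{\mathcal Q}
\newcommand{\B}{\mathcal B}
\newcommand{\Pp}{\mathbb P}
\newcommand{\CC}{\mathbb C}

\begin{document}

\title[Brill--Noether loci of any rank and speciality]{Descent along the gonal pencil: non-emptiness and dimension of Brill--Noether loci of any rank and speciality on a general $\nu$-gonal curve}
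\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14H60, 14H51, 14H10, 14D20}
\keywords{Stable vector bundles; Brill--Noether loci; Gonality; Splitting types}

\begin{abstract}
We study stable bundles of rank $n$ and degree $d$ with $k$ sections on a general $\nu$-gonal curve of genus $g$. We assume that $0<d/n\le(1-\varepsilon)(g-1)-(n+1)\nu$ and that $\nu$ is large in terms of $n$ and $\varepsilon$ alone. For every $k$ we decide when the Brill--Noether locus is non-empty and compute its dimension. We show that it has a single component of maximal dimension, which is generically smooth. This is a higher-rank counterpart of the formula of Pflueger and Jensen--Ranganathan. We also show that, up to an error $\varepsilon g/4$, the dimension of every other component is determined by the direct image on $\Pp^1$ of its general point. The main tool is a descent theorem, proved by differentiating with respect to the branch points of the gonal cover.
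\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $C$ be a smooth complex projective curve of genus $g$, and let $U^s_C(n,d)$ be the moduli space of stable bundles of rank $n$ and degree $d$ on $C$. The first two questions about the {\em Brill--Noether locus}
$$B^k_{n,d}:=\{[E]\in U^s_C(n,d)\mid h^0(E)\ge k\}$$
are whether it is non-empty and what its dimension is. By Serre duality, one may assume that the slope $\mu:=d/n$ is at most $g-1$. For $n\ge2$ both questions are largely open (cf.\ \cite{New}). Among the general results are a complete answer for $\mu\le1$ in \cite{BGN}, and the construction of components of the expected dimension on a general curve in \cite{Tei}.

We are concerned with a {\em general $\nu$-gonal curve}, that is, the source of a general simply branched cover $f:C\to\Pp^1$ of degree $\nu$. We set $A:=f^*\Oc_{\Pp^1}(1)$ and
\begin{equation}\label{eq:rho}
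\rho_r(k):=n^2(g-1)+1-r\big(r-d+n(g-1)\big)-n\nu(k-r).
\end{equation}
Thus $\rho_k(k)$ is the usual Brill--Noether number. For line bundles the answer is known.

\medskip
\noindent{\bf Result} (\cite{Pf,JR}) {\em Let $n=1$ and $d\le g-1$. On a general $\nu$-gonal curve, $B^k_{1,d}$ has dimension $\max_{1\le r\le k}\rho_r(k)$, and it is empty if this number is negative.}
\medskip

\noindent The individual terms of the maximum were explained by means of the splitting type of $f_*L$ in \cite{CJ,Lar,LLV}.

In rank two, Choi, Flamini and Kim have analysed the case $k=2$ in \cite{CFK1,CFK2} and the case $k=3$ in \cite{CFK3}, using extensions of line bundles. They work with the Serre dual bundles, for which $k$ is the {\em speciality} $h^1$. Part of their theorem reads as follows.

\medskip
\noindent{\bf Result} (\cite{CFK3}) {\em Let $g\ge15$ and $3\le\nu<\frac{g-2}4$. On a general $\nu$-gonal curve, the locus of stable rank-two bundles of degree $d$ with $h^1\ge3$ is empty for $d\ge4g-4-2\nu$. It has a component of dimension $8g-11-2d-2\nu$ for $2g-7+3\nu\le d\le4g-5-2\nu$, and one of dimension $6g-6-d-4\nu$ for $2g-6+2\nu\le d\le4g-5-4\nu$.}
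\medskip

Here we answer both questions for any rank and any speciality, provided that the gonality is large and the slope is not close to $g-1$. We call $h^0(E)-h^0(E\otimes A^\vee)$ the {\em type} of $E$. It is the number of summands of non-negative degree in $f_*E$. The type of an irreducible component of $B^k_{n,d}$ is the type of its general point.

\begin{maintheorem}
For any $n\ge2$ and $0<\varepsilon<1$ there is an integer $\nu_0=\nu_0(n,\varepsilon)$ with the following property. Let $C$ be a general $\nu$-gonal curve of genus $g$, with $\nu\ge\nu_0$. Let $k\ge1$ and $d$ be integers such that $\mu=d/n$ satisfies
\begin{equation}\label{eq:range}
0<\mu\le(1-\varepsilon)(g-1)-(n+1)\nu .
\end{equation}
Set $a:=\lceil\mu/\nu\rceil$ and $r_*:=\lceil k/a\rceil$.

\medskip\noindent
(A) Every semistable bundle $E$ of rank $n$ and degree $d$ satisfies $h^0(E)\le\frac d\nu+n$. The locus $B^k_{n,d}$ is non-empty if and only if
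\begin{equation}\label{eq:crit}
k<na,\qquad\text{or}\qquad k=na\ \text{ and }\ d>n(a-1)\nu+n .
\end{equation}

\medskip\noindent
(B) Assume \eqref{eq:crit}. For each $r$ with $r_*\le r\le\min\{n,k\}$, the locus $B^k_{n,d}$ has a generically smooth component $\B_r$ of type $r$ and dimension $\rho_r(k)$. Its general point contains $f^*\V$ as a subsheaf, where $\V$ is the balanced bundle of rank $r$ and degree $k-r$ on $\Pp^1$. Moreover
$$\dim B^k_{n,d}=\rho_{r_*}(k),$$
and $\B_{r_*}$ is the only component of this dimension.

\medskip\noindent
(C) If $\B$ is any irreducible component of $B^k_{n,d}$ and $r$ is its type, then $r_*\le r\le k$ and
$$\rho_r(k)\le\dim\B\le\rho_r(k)+\tfrac{\varepsilon}{4}(g-1).$$

\medskip\noindent
(D) There is a component of type $nj$ for each integer $1\le j\le k/n$ such that
$$j\big(j+g-\lceil\mu\rceil\big)+\nu\big(\lceil k/n\rceil-j\big)<g .$$
\end{maintheorem}

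\begin{proof}
The argument occupies Sect.~\ref{S:proof}. Part (A) follows from Propositions \ref{prop:bound} and \ref{prop:exist}. Parts (C), (B) and (D) are Propositions \ref{prop:all}, \ref{prop:Br} and \ref{prop:high}, respectively.
\end{proof}

\begin{remark}
For fixed $\nu$ and large $g$, condition \eqref{eq:range} and its Serre dual cover all but a fraction of about $\varepsilon$ of the slopes between $0$ and $2g-2$. The number $k$ may grow linearly with $g$. In this range the numbers $\rho_r(k)$ decrease with $r$ in steps larger than $n\varepsilon(g-1)$. Hence (C) separates components of different types, and every component of type $r<k$ is superabundant. By (B) and (C), a non-empty locus with $k>(n-1)a$ and $\rho_{n+1}(k)<-\frac\varepsilon4(g-1)$ is irreducible. By (D), the number of components is unbounded as $\varepsilon\to0$, in each rank.

We do not treat slopes near $g-1$ or small gonalities, and we have not made $\nu_0$ explicit. For components other than the $\B_r$, we neither remove the error term in (C) nor prove uniqueness.
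\end{remark}

In rank two, and with the conventions of \cite{CFK3}, the statement becomes the following. For $i=3$ it returns the thresholds and dimensions recalled above.

\begin{maincorollary}
Let $C$ be a general $\nu$-gonal curve of genus $g$, with $\nu\ge\nu_0(2,\varepsilon)$. Let $i\ge1$ and $2(1+\varepsilon)(g-1)+6\nu\le d<4g-4$. Stable rank-two bundles of degree $d$ with $h^1\ge i$ exist if and only if
$$d\le\begin{cases}4g-5-(i-1)\nu&\text{for $i$ odd},\\ 4g-7-(i-2)\nu&\text{for $i$ even}.\end{cases}$$
In this case their locus has dimension
$$\begin{cases}6g-6-d-2(i-1)\nu&\text{if } d\le4g-5-2(i-1)\nu,\\ 8g-11-2d-2(i-2)\nu&\text{otherwise}.\end{cases}$$
\end{maincorollary}

\begin{proof}
Serre duality identifies the locus with $B^i_{2,4g-4-d}$. Apply (A) and (B). The two dimensions correspond to $r_*=1$ and $r_*=2$.
\end{proof}

Our method is as follows. The sections of $E$ span a subbundle $\V\subset f_*E$, and everything depends on the kernel $M$ of $f^*\V\to E$. We prove that all the Harder--Narasimhan slopes of $M$ lie below $\mu$ by at least almost $g-1$ (Corollary \ref{cor:kernel}). To do so, we differentiate a subbundle $S\subset f^*\V$ with respect to each branch point of $f$. Unless $S$ comes from $\Pp^1$, this gives $2g+2\nu-2$ independent sections of an elementary transform of $S^\vee\otimes(f^*\V/S)$. On the other hand, on a very general curve of large gonality, a semistable bundle has only a small multiple of $g$ sections per unit rank beyond those forced by Riemann--Roch (Proposition \ref{prop:cliff}).

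Turning the moduli of a curve into sections of a normal sheaf is the method of Arbarello and Cornalba \cite{AC}. Landesman and Litt \cite{LL} combine general deformations with Clifford's theorem to control Harder--Narasimhan filtrations. The analytic estimate in Proposition \ref{prop:cliff} is a form of the limit multiplicity argument of DeGeorge and Wallach \cite{DW}.

\section{Preliminaries}\label{S:pre}

The ground field is $\CC$. A statement holds for a {\em very general} cover if it holds outside a countable union of proper closed subsets of the Hurwitz space $\mathcal H_{g,\nu}$ of simply branched covers. The largest Harder--Narasimhan slope of a bundle $F$ is denoted by $\mmax(F)$. Tensor products and finite pull-backs preserve semistability. In particular $\mmax(F\otimes G)=\mmax(F)+\mmax(G)$.

\subsection{Line bundles on general $\nu$-gonal curves}\label{ss:gonal}
Let $3\le\nu\le\frac g2+1$. The curves of gonality at most $\nu$ form an irreducible subvariety of $\mathcal M_g$, which is dominated by $\mathcal H_{g,\nu}$. For $f$ general, $C$ has gonality $\nu$ and $h^0(A)=2$ (cf.\ \cite{AC}). A simply branched cover has monodromy group $S_\nu$, so there is no field strictly between $\CC(\Pp^1)$ and $\CC(C)$.

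A bundle on $\Pp^1$ is {\em balanced} if the degrees of its summands differ by at most one. The next theorem is used only for part (D).

\begin{theorem}[\cite{Lar}]\label{thm:Lar}
Let $f$ be general and let $\mathcal E$ be a bundle of rank $\nu$ on $\Pp^1$ with $u:=h^1(\mathcal E^\vee\otimes\mathcal E)\le g$. The line bundles $L$ with $f_*L\simeq\mathcal E$ form a non-empty locus of dimension $g-u$.
\end{theorem}

\subsection{Stable bundles and elementary transformations}\label{ss:elem}
A {\em positive elementary transformation} of length $t$ of a bundle $F$ is a bundle $E\supset F$ such that $E/F$ is a torsion sheaf of length $t$. These form an irreducible family. If $t\le h^1(F)$, the general one has $h^0(E)=h^0(F)$, as one sees by imposing $t$ general conditions on $H^0(\omega_C\otimes F^\vee)$.

\begin{theorem}\label{thm:known}
Let $g\ge2$ and $n\ge2$.

\noindent (i) {\rm(\cite[Theorem B]{BGN})} A stable bundle of rank $n$ and degree $0<d\le n$ has $h^0<n$.

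\noindent (ii) {\rm(\cite[Th\'eor\`eme A.5]{Mer}; cf.\ \cite[Proposition 2.9]{LN})} If $L_1,\dots,L_n$ are pairwise non-isomorphic line bundles of the same degree, a general positive elementary transformation of length $t\ge1$ of $\bigoplus L_i$ is stable.
\end{theorem}

\begin{lemma}[cf.\ {\cite[Lemme 2.6]{Lau}}]\label{lem:exact}
If $k\ge1$ and $d\le n(g-1)$, the general point $E$ of any component of $B^k_{n,d}$ has $h^0(E)=k$.
\end{lemma}

\begin{proof}
The kernel $F$ of a general surjection $E\to\CC_p$ has $h^0(F)=h^0(E)-1$ and $h^1(F)>0$. The positive elementary transformations of length one of $F$ therefore deform $E$ to stable bundles with $h^0(E)-1$ sections. Since $h^0$ is constant on $B^k_{n,d}$ near $E$, we get $h^0(E)-1<k$.
\end{proof}

\subsection{Subsheaves of the direct image}\label{ss:sub}
Let $E$ have rank $n$ and degree $d$. Let $\V\subset f_*E$ be a subsheaf of rank $r$ with $\chi(\V)=k$. We write
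$$\Q:=f_*E/\V,\qquad M:=\ker(f^*\V\to E).$$
Since $\chi(\V,\Q)=\chi(f^*\V,E)-r^2$ and $\deg\V=k-r$, Riemann--Roch gives
\begin{equation}\label{eq:chi}
\rho_r(k)=\dim U^s_C(n,d)+\chi(\V,\Q).
\end{equation}
The obstruction to extending $\V$ along a first-order deformation of $E$ is given by the composition
$$\tau:H^1(E^\vee\otimes E)\longrightarrow H^1(f^*\V^\vee\otimes E)=\Ext^1(\V,f_*E)\longrightarrow\Ext^1(\V,\Q).$$
The second arrow is surjective. The first has cokernel $H^1(M^\vee\otimes E)$, because the cokernel of $E^\vee\to f^*\V^\vee$ is $M^\vee$ modulo torsion. Therefore, if $\Hom(\V,\Q)=0$,
\begin{equation}\label{eq:kertau}
\dim\ker\tau\le\rho_r(k)+h^1(M^\vee\otimes E).
\end{equation}

\begin{lemma}\label{lem:tangent}
Let $Z\subset U^s_C(n,d)$ be an irreducible subvariety and let $[E]\in Z$ be general. If $\V$ is a step of the Harder--Narasimhan filtration of $f_*E$, then $\dim Z\le\rho_r(k)+h^1(M^\vee\otimes E)$.
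\end{lemma}

\begin{proof}
The splitting type of the direct image is constant on $Z$ near $[E]$. Hence $\V$ extends along $Z$ and $T_{[E]}Z\subset\ker\tau$. As $\Hom(\V,\Q)=0$, we conclude by \eqref{eq:kertau}.
\end{proof}

\section{Auxiliary results: a Clifford bound and a descent theorem}\label{S:aux}

\subsection{A Clifford bound with small coefficient}

\begin{definition}
A curve $Y$ of genus $h\ge2$ has {\em property $(P_\delta)$} if $h^0(F)\le\delta(h-1)\rk F$ for every bundle $F$ on $Y$ with $\mmax(F)\le h-1$.
\end{definition}

It is enough to test this on stable bundles. For an arbitrary $F$, let $F^+\subset F$ be the step of the Harder--Narasimhan filtration formed by the slopes greater than $h-1$. Applying $(P_\delta)$ to $F/F^+$ and to $\omega_Y\otimes(F^+)^\vee$ gives
\begin{equation}\label{eq:P}
h^0(F)\le\chi(F^+)+\delta(h-1)\rk F.
\end{equation}
In particular, for any $\eta\ge0$,
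\begin{equation}\label{eq:P2}
\mmax(F)\le(1+\eta)(h-1)\quad\Longrightarrow\quad h^0(F)\le(\eta+\delta)(h-1)\rk F .
\end{equation}

\begin{proposition}\label{prop:cliff}
For any $\delta>0$ there is an integer $\nu_1(\delta)\ge3$ such that, if $\nu_1(\delta)\le\nu\le\frac g2+1$, a very general $\nu$-gonal curve of genus $g$ has property $(P_\delta)$.
\end{proposition}

\begin{proof}
Since $\delta$ is arbitrary, it suffices to obtain $(P_{2\delta})$.

\begin{claim}\label{cl:inj}
A curve $Y$ of genus $h\ge2$ has property $(P_\delta)$ if the injectivity radius of its hyperbolic metric is large enough in terms of $\delta$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:inj}]
Choose $0<R<1$ with $-\log(1-R^2)=1/\delta$. Given $y\in Y$, uniformize $Y$ by the unit disc so that $0$ maps to $y$. If the injectivity radius is large, the disc $|z|<R$ embeds in $Y$ for every $y$. The area form is $4(1-|z|^2)^{-2}d\lambda$, where $d\lambda$ is Lebesgue measure, and $Y$ has area $4\pi(h-1)$.

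Let $F$ be stable of slope $\theta(h-1)$, with $\theta\le1$. By the theorem of Narasimhan and Seshadri \cite{NS,Don}, $F$ has a Hermitian metric of constant central curvature. This curvature is $\theta/2$ times that of $\omega_Y$, where $|dz|^2$ is a constant multiple of $(1-|z|^2)^2$. On the disc, $F$ therefore has a holomorphic frame in which
$$|s|^2=(1-|z|^2)^{\theta}\sum_j|s_j|^2 .$$
The sub-mean value inequality and $\theta\le1$ give, for every $s\in H^0(F)$,
$$\|s\|^2_{L^2}\ \ge\ |s(y)|^2\int_{|z|<R}\frac{4\,d\lambda}{1-|z|^2}\ =\ \frac{4\pi}{\delta}\,|s(y)|^2 .$$
So the evaluation map $H^0(F)\to F_y$ has squared operator norm at most $\delta/4\pi$, and its rank is at most $\rk F$. An orthonormal basis $(s^\alpha)$ of $H^0(F)$ thus satisfies $\sum_\alpha|s^\alpha(y)|^2\le\delta\rk F/4\pi$. Integrating over $Y$ gives $h^0(F)\le\delta(h-1)\rk F$.
\end{proof}

\begin{claim}\label{cl:cover}
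Let $\pi:Y'\to Y$ be a cover of degree $m$, with genera $h'$ and $h$ such that $h'-1\le(1+\delta)m(h-1)$. If $Y$ has $(P_\delta)$, then $Y'$ has $(P_{2\delta})$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:cover}]
Let $F$ be a bundle on $Y'$ with $\mmax(F)\le h'-1$. If $0\neq G\subset\pi_*F$ is semistable, then $\pi^*G$ is semistable and maps non-trivially to $F$, so $m\mu(G)\le h'-1$. Hence $\mmax(\pi_*F)\le(1+\delta)(h-1)$. By \eqref{eq:P2} and Riemann--Hurwitz,
\[h^0(F)=h^0(\pi_*F)\le2\delta m(h-1)\rk F\le2\delta(h'-1)\rk F.\qedhere\]
\end{proof}

We now construct curves of bounded gonality with $(P_{2\delta})$ in every large genus. Start from a hyperelliptic curve of genus at least $1+4/\delta$. Its fundamental group is residually finite, so it has a finite \'etale cover $Y$ to which Claim \ref{cl:inj} applies. Let $h$ be the genus of $Y$. The induced map $Y\to\Pp^1$ has degree $e\le\delta(h-1)/2$.

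Let $Y_m$ be the base change of $Y\to\Pp^1$ by a map $\Pp^1\to\Pp^1$ of degree $m$, chosen so that the two branch loci are disjoint. It is a smooth ample divisor in $Y\times\Pp^1$, hence connected. It has degree $e$ over the second factor, and its genus $h_m$ satisfies $h_m-1=m(h-1)+e(m-1)$. Any large $g$ can be written as
$$g-1=2(h_m-1)+j,\qquad 0\le j<2(h-1+e).$$
A connected double cover $Y'\to Y_m$ with $2j$ branch points has genus $g$, gonality at most $2e$, and degree $2m$ over $Y$. For $g$ large we have $g-1\le(1+\delta)\,2m(h-1)$. So $Y'$ has $(P_{2\delta})$ by Claim \ref{cl:cover}.

For fixed rank, degree and $k$, the curves carrying a semistable bundle with at least $k$ sections form a closed subset of $\mathcal M_g$. This follows from boundedness, semistable reduction of bundles and semicontinuity. Hence $(P_{2\delta})$ fails on a countable union of closed subsets. If $\nu$ is large, then so is $g$, and the irreducible locus of curves of gonality at most $\nu$ contains $Y'$. It therefore lies in none of these subsets.
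\end{proof}

\subsection{Descent of subbundles to $\Pp^1$}

\begin{theorem}\label{thm:descent}
Let $r_0\ge2$, $0<\eta<1$ and $\delta:=\eta/r_0^2$. Let $f:C\to\Pp^1$ be a very general cover with $\nu_1(\delta)\le\nu\le\frac g2+1$. Let $\V$ be a bundle of rank at most $r_0$ on $\Pp^1$, and let $S\subset f^*\V$ be a subbundle which is not the pull-back of a subbundle of $\V$. Then
$$\mmax\big(S^\vee\otimes(f^*\V/S)\big)\ge(1-\eta)(g-1).$$
\end{theorem}

\begin{proof}
Let $t$ be a coordinate on $\Pp^1$ and set $b:=2g+2\nu-2$. We may assume that $C$ has $(P_\delta)$, and that the branch points $t_1,\dots,t_b$ are finite and algebraically independent over $\mathbb Q$. Let $p_i\in C$ be the ramification point over $t_i$.

Choose derivations $\partial_1,\dots,\partial_b$ of the field $\CC$ such that $\partial_it_i=1$ and $\partial_it_j=0$ for $j\ne i$. Extend them to $\CC(t)$ by $\partial_it=0$, and then, uniquely, to the finite extension $\CC(C)$.

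\begin{claim}\label{cl:pole}
One has $\partial_i(\Oc_C)\subset\Oc_C(p_i)$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:pole}]
Let $p\in C$ lie over $c\in\CC$, with ramification index $e\in\{1,2\}$. Completion at $p$ embeds $\CC(C)$ in $\CC((z))$, where $t=c+z^e$. The derivation
$$\sum_l\alpha_lz^l\longmapsto\sum_l(\partial_i\alpha_l)z^l-\frac{\partial_ic}{e\,z^{e-1}}\sum_ll\,\alpha_lz^{l-1}$$
of $\CC((z))$ agrees with $\partial_i$ on $\CC$ and kills $t$. By uniqueness it agrees with $\partial_i$ on $\CC(C)$. It preserves $\CC[[z]]$ unless $e=2$ and $\partial_ic\ne0$, that is, unless $p=p_i$. In that case it creates at most a simple pole. Over $\infty$ one takes $z=1/t$, and the second sum is absent.
\end{proof}

Write $\V=\bigoplus\Oc_{\Pp^1}(e_j)$, with its standard frame on the affine line. The transition functions are powers of $t$, which $\partial_i$ kills. Differentiating coordinates therefore defines a map $f^*\V\to f^*\V(p_i)$ satisfying the Leibniz rule. The induced map $S\to(f^*\V/S)(p_i)$ is $\Oc_C$-linear. We regard it as a section
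$$\beta_i\in H^0(F(p_i)),\qquad F:=S^\vee\otimes(f^*\V/S).$$

\begin{claim}\label{cl:indep}
The rational sections $\beta_1,\dots,\beta_b$ of $F$ are linearly independent over $\CC$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:indep}]
Suppose that $\sum c_i\beta_i=0$. Then $\partial:=\sum c_i\partial_i$ preserves the generic fibre of $S$, which is a subspace of $\CC(C)^{\rk\V}$. Consider the reduced echelon basis of this subspace. The derivative of a basis vector lies in the subspace and vanishes in the pivot positions, so it is zero. Hence $\partial$ kills all the entries of the basis. Since $S$ is not a pull-back, one entry $y$ is not in $\CC(t)$. By Sect.~\ref{ss:gonal}, $\CC(C)=\CC(t,y)$.

As $\partial y=0$, the derivation $\partial$ kills the coefficients of the monic minimal polynomial of $y$ over $\CC(t)$, and hence also its discriminant. Each branch point $t_j$ is a pole of one of these coefficients or a zero of the discriminant. Now, if $\partial$ kills a non-zero function $\lambda\prod(t-c)^{m_c}$, then
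$$\frac{\partial\lambda}{\lambda}-\sum_c\frac{m_c\,\partial c}{t-c}=0,$$
so $\partial c=0$ whenever $m_c\ne0$. Therefore $c_j=\partial t_j=0$ for all $j$.
\end{proof}

Let $N\subset F(p_1+\dots+p_b)$ be the subsheaf generated by $F$ and the $\beta_i$. Then $N/F$ has length at most $b$, while $h^0(N)\ge b$ by Claim \ref{cl:indep}. Since $\rk N\le r_0^2$, inequality \eqref{eq:P} gives
$$\chi(N^+)\ge b-\eta(g-1)>0 .$$
In particular $N^+\ne0$. Thus $F':=N^+\cap F$ is a non-zero subsheaf of $F$ with $\chi(F')\ge\chi(N^+)-b\ge-\eta(g-1)$. It follows that
\[\mu(F')=g-1+\frac{\chi(F')}{\rk F'}\ge(1-\eta)(g-1).\qedhere\]
\end{proof}

\begin{corollary}\label{cor:kernel}
Let $f$ be as in Theorem \ref{thm:descent}. Let $E$ be semistable of slope $\mu$, and let $\V\subset f_*E$ be a subsheaf of rank at most $r_0$. If $M=\ker(f^*\V\to E)$ is non-zero, then
$$\mmax(M)\le\mu-(1-\eta)(g-1).$$
In any case, $h^1(M^\vee\otimes E)\le2\eta\,r_0(g-1)\rk E$.
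\end{corollary}

\begin{proof}
Let $S\subset M$ be the first step of the Harder--Narasimhan filtration, and let $\lambda$ be its slope. It is a subbundle of $f^*\V$. If we had $S=f^*\V'$, the inclusion $\V'\to f_*E$ would be zero by adjunction. So Theorem \ref{thm:descent} applies to $S$.

The bundle $f^*\V/S$ is an extension of a subsheaf of $E$ by $M/S$, so $\mmax(f^*\V/S)\le\max\{\mu,\lambda\}$. Hence $0<(1-\eta)(g-1)\le\max\{\mu-\lambda,0\}$, which proves the first assertion. It implies that $\mmax(\omega_C\otimes E^\vee\otimes M)\le(1+\eta)(g-1)$. The second assertion follows from Serre duality, \eqref{eq:P2} and $\delta\le\eta$.
\end{proof}

\section{Proof of Main Theorem}\label{S:proof}

Given $n$ and $\varepsilon$, we set
$$r_0:=n+\Big\lceil\frac{2n}{\varepsilon}\Big\rceil,\qquad\eta:=\frac{\varepsilon}{8nr_0},\qquad\nu_0:=\max\{r_0,\ \nu_1(\eta/r_0^2)\}.$$
Throughout this section $\nu\ge\nu_0$ and \eqref{eq:range} holds. In particular $3n<\nu<g/3$, and
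\begin{equation}\label{eq:gap}
\rho_r(k)-\rho_{r+1}(k)=2r+1+n(g-1-\mu-\nu)>n\varepsilon(g-1).
\end{equation}

For given $g$ and $\nu$ only finitely many $d$ occur, and it suffices to consider $k\le\frac d\nu+n+1$. Each assertion of the Main Theorem is a constructible condition on the irreducible space $\mathcal H_{g,\nu}$. We may therefore assume that $f$ is very general, so that Corollary \ref{cor:kernel} applies. For $E$ semistable of rank $n$ and $\rk\V\le r_0$, its last assertion reads
\begin{equation}\label{eq:obs}
h^1(M^\vee\otimes E)\le\tfrac\varepsilon4(g-1).
\end{equation}

\subsection{Obstructions to non-emptiness}

\begin{proposition}\label{prop:bound}
Let $E$ be semistable of rank $n$ and degree $d$. Let $s$ be the rank of the subsheaf generated by its sections.

\noindent (i) Fewer than $r_0$ summands of $f_*E$ have degree $\ge-1$.

\noindent (ii) One has $h^0(E)\le\frac d\nu+n$.

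\noindent (iii) If $E$ is stable, then $h^0(E)\le sa$.

\noindent (iv) If $B^k_{n,d}\ne\emptyset$, then \eqref{eq:crit} holds.
\end{proposition}

\begin{proof}
Let $\V\subset f_*E$ have rank $r\le r_0$, and let $s'\le n$ be the rank of $f^*\V\to E$. The image of this map has degree at most $s'\mu$. By Corollary \ref{cor:kernel}, its kernel has degree at most $(r-s')(\mu-(1-\eta)(g-1))$. Since $\nu\chi(\V)=\deg f^*\V+r\nu$ and $\eta\le\varepsilon/2$, condition \eqref{eq:range} gives
\begin{equation}\label{eq:key}
\nu\chi(\V)\le s'(\mu+\nu)-(r-s')\Big(n\nu+\frac\varepsilon2(g-1)\Big).
\end{equation}

\noindent (i) If $r=r_0$, then $r-s'\ge2n/\varepsilon$. As $\mu+\nu<g-1$, the right-hand side of \eqref{eq:key} is negative. But a sum of $r_0$ summands of degree $\ge-1$ would have $\chi\ge0$.

\smallskip\noindent (ii) Take for $\V$ the sum of the summands of non-negative degree, which is allowed by (i). Then $\chi(\V)=h^0(E)$ and $s'=s$, so $\nu h^0(E)\le n(\mu+\nu)$.

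\smallskip\noindent (iii) Keep the same $\V$. If $r>s$, then \eqref{eq:key} gives $\nu h^0(E)<s\mu\le sa\nu$. Suppose that $r=s$. Each summand $\Oc_{\Pp^1}(e)$ of $\V$ gives a non-zero map $A^{e}\to E$. By stability $e\nu<\mu$, that is, $e+1\le a$. Summing over the $s$ summands gives $h^0(E)\le sa$.

\smallskip\noindent (iv) By (iii), $k\le na$. If $k=na$ and $[E]\in B^k_{n,d}$, the proof of (iii) shows that $\V=\Oc_{\Pp^1}(a-1)^{\oplus n}$. Then $E\otimes A^{1-a}$ is stable, has $n$ independent sections, and has degree $d-n(a-1)\nu>0$. By Theorem \ref{thm:known}-(i), this degree exceeds $n$.
\end{proof}

\subsection{Existence of stable bundles}

\begin{proposition}\label{prop:exist}
Assume \eqref{eq:crit}, and let $r_*\le r\le\min\{n,k\}$. There is a stable bundle of rank $n$ and degree $d$ which contains $f^*\V$, for some globally generated bundle $\V$ of rank $r$ on $\Pp^1$ with $\chi(\V)=k$. In particular $B^k_{n,d}\ne\emptyset$.
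\end{proposition}

\begin{proof}
Set $d':=d-n(a-1)\nu\ge1$. We first construct a suitable stable bundle $E'$ of rank $n$ and degree $d'$.

\medskip\noindent
$\boxed{d'>n}$ Write $d'=nq+t$ with $q\ge1$ and $1\le t\le n$. Apply Theorem \ref{thm:known}-(ii) to $n$ distinct effective line bundles of degree $q$. This gives a stable bundle $E'\supset\Oc_C^{\oplus n}$.

\medskip\noindent
$\boxed{d'\le n}$ Let $D$ be an effective divisor of degree $d'+\nu$, and set $L:=A^\vee(D)$. The space
$$U:=\ker\big(H^1(L^\vee)\to H^1(A)\big)$$
has dimension $\deg D-h^0(A)=d'+\nu-2$. General classes $u_1,\dots,u_{n-1}\in U$ define an extension
$$0\to\Oc_C^{\oplus(n-1)}\to E'\to L\to0 .$$
It splits over $A^\vee\subset L$, so $E'\supset\Oc_C^{\oplus(n-1)}\oplus A^\vee$.

\begin{claim}\label{cl:stable}
$E'$ has no proper subbundle of positive degree. In particular it is stable.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:stable}]
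Let $G$ be such a subbundle. Its image in $L$ is non-zero, say $L(-\Delta)$. The kernel $G_0$ is a proper subbundle of $\Oc_C^{\oplus(n-1)}$. From $\deg G_0+d'-\deg\Delta>0$ we get $\deg\Delta<d'$ and $-\deg G_0<d'<\nu$. Thus $\Oc_C^{\oplus(n-1)}/G_0$ is globally generated, of degree less than the gonality. Its determinant is therefore trivial, and so is the bundle itself.

Hence some non-zero map $\Oc_C^{\oplus(n-1)}\to\Oc_C$ kills $G_0$. The push-out of the extension along this map splits over $L(-\Delta)$. So a non-trivial combination of the $u_i$ lies in the kernel of $H^1(L^\vee)\to H^1(L^\vee(\Delta))$, which has dimension at most $\deg\Delta$. As $\Delta$ varies, these kernels lie in a closed cone of dimension at most $2d'-2$. Since $\nu>3n$, we have $(n-1)+(2d'-2)\le\dim U$. Therefore the $u_i$ are independent and their span meets the cone only at $0$, a contradiction.
\end{proof}

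The stable bundle $E'\otimes A^{a-1}$ has degree $d$. It contains $f^*\mathcal W$, where $\mathcal W=\Oc_{\Pp^1}(a-1)^{\oplus n}$ in the first case and $\mathcal W=\Oc_{\Pp^1}(a-1)^{\oplus(n-1)}\oplus\Oc_{\Pp^1}(a-2)$ in the second. We have $r\le k\le ra$, and $k<na$ in the second case. So the sum of the first $r$ summands of $\mathcal W$ contains a subsheaf $\V$ as required. Finally, \eqref{eq:crit} implies $r_*\le\min\{n,k\}$, so at least one $r$ is admissible.
\end{proof}

\subsection{The dimension of an arbitrary component}

\begin{proposition}\label{prop:all}
Let $\B$ be an irreducible component of $B^k_{n,d}$, of type $r$. Then $r_*\le r\le k$ and $\rho_r(k)\le\dim\B\le\rho_r(k)+\frac\varepsilon4(g-1)$.
\end{proposition}

\begin{proof}
Let $[E]\in\B$ be general, and let $\V\subset f_*E$ be the sum of the summands of non-negative degree. By Lemma \ref{lem:exact}, $\chi(\V)=k$, whence $r\le k$. Proposition \ref{prop:bound} gives $r<r_0$ and $k\le sa\le ra$, whence $r\ge r_*$. The upper bound on $\dim\B$ follows from Lemma \ref{lem:tangent} and \eqref{eq:obs}.

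For the lower bound, take a universal bundle over an \'etale neighbourhood of $[E]$ in $U^s_C(n,d)$, and consider the relative Quot scheme of its direct image. At the point $(E,\V)$ this scheme has dimension at least $\dim U^s_C(n,d)+\chi(\V,\Q)$, which equals $\rho_r(k)$ by \eqref{eq:chi}. The point is isolated in its fibre, since $\Hom(\V,\Q)=0$. All nearby subsheaves have $\chi=k$, so a neighbourhood of the point maps into $B^k_{n,d}$. As $[E]$ lies on no other component, $\dim\B\ge\rho_r(k)$.
\end{proof}

\begin{remark}
For the two bounds on $\dim\B$, condition \eqref{eq:range} was needed only to ensure that $r\le r_0$. For $k\le r_0$ they therefore hold for all slopes $\mu\le g-1$ and all $\nu_0\le\nu\le\frac g2+1$.
\end{remark}

\subsection{Components of type at most $n$ and the dimension formula}

\begin{proposition}\label{prop:Br}
Assume \eqref{eq:crit}, and let $r_*\le r\le\min\{n,k\}$. Let $\B_r\subset U^s_C(n,d)$ be the closure of the set of bundles containing $f^*\V$, for some bundle $\V$ of rank $r$ with $\chi(\V)=k$.

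\noindent (i) $\B_r$ is a generically smooth irreducible component of $B^k_{n,d}$, of type $r$ and dimension $\rho_r(k)$. At its general point $\V$ is balanced.

\noindent (ii) Every component other than $\B_{r_*}$ has dimension less than $\rho_{r_*}(k)$.
\end{proposition}

\begin{proof}
(i) Consider the stack of exact sequences
$$0\to f^*\V\to E\to T\to0,$$
where $\V$ is a bundle of rank $r$ and degree $k-r$ on $\Pp^1$, and $T$ is a coherent sheaf of rank $n-r$ and degree $d-\nu(k-r)$ on $C$. The stacks of such $\V$ and of such $T$ are smooth and irreducible, of dimensions $-r^2$ and $-\chi(T,T)$. Since $\Ext^2$ vanishes on a curve, the stack of sequences is a vector bundle stack of rank $-\chi(T,f^*\V)$ over their product. It is therefore irreducible, of dimension
$$-r^2-\chi(T,E)=-r^2-\chi(E,E)+\chi(f^*\V,E)=\rho_r(k)-1 .$$
The open substack where $E$ is stable is non-empty, by Proposition \ref{prop:exist}. After removing the scalar automorphisms, we obtain an irreducible family $\mathcal P_r$ of pairs $(E,\V\subset f_*E)$, of dimension $\rho_r(k)$, which dominates $\B_r$. For a general pair $\V$ is balanced, hence globally generated because $k\ge r$.

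\begin{claim}\label{cl:gap}
For a general pair in $\mathcal P_r$, the sheaf $\V$ is the sum of all the summands of degree $\ge-1$ of $f_*E$.
\end{claim}

\begin{proof}[Proof of Claim \ref{cl:gap}]
Call this sum $\V'$, and set $r':=\rk\V'$ and $k':=\chi(\V')=h^0(E)$. Then $\V\subset\V'$. By Proposition \ref{prop:bound}, $r\le r'<r_0$ and $k\le k'\le na$. Let $\phi$ be the dimension of the general fibre of $\mathcal P_r\to\B_r$, so that $\rho_r(k)=\dim\B_r+\phi$.

Suppose that $r'>r$. Lemma \ref{lem:tangent} applied to $\V'$, together with \eqref{eq:obs} and \eqref{eq:gap}, gives
$$\dim\B_r\le\rho_{r'}(k')+\tfrac\varepsilon4(g-1)<\rho_r(k)-\big(n-\tfrac14\big)\varepsilon(g-1).$$
On the other hand $a\le(g-1)/\nu$ and $\nu\ge2n/\varepsilon$, so
$$\phi\le\dim\Hom(\V,f_*E)\le r\,h^0(E)\le n^2a\le\tfrac n2\,\varepsilon(g-1).$$
These two estimates contradict $\rho_r(k)=\dim\B_r+\phi$.

Hence $r'=r$. Then $\V'/\V$ has length $k'-k$, and $f^*\V'\to E$ is injective. Lemma \ref{lem:tangent} gives $\dim\B_r\le\rho_r(k')=\rho_r(k)-n\nu(k'-k)$. The subsheaves of colength $k'-k$ in $\V'$ form a family of dimension $r(k'-k)$, so $\phi\le r(k'-k)$. As $r<n\nu$, we conclude that $k'=k$ and $\V'=\V$.
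\end{proof}

By the Claim, $\dim\B_r=\rho_r(k)$, and a general $[E]\in\B_r$ has type $r$ and $h^0(E)=k$. Moreover $f_*E=\V\oplus\Q$, where all the summands of $\Q$ have degree $\le-2$.

The tangent space to $B^k_{n,d}$ at $[E]$ consists of the classes $\xi\in H^1(E^\vee\otimes E)$ for which the cup product $H^0(E)\to H^1(E)$ vanishes. This cup product is the map $H^0(\V)\to H^1(\Q)$ induced by $\tau(\xi)$. The natural map $\Ext^1(\V,\Q)\to\Hom(H^0(\V),H^1(\Q))$ is injective, because its dual is a direct sum of multiplication maps
$$H^0(\Oc_{\Pp^1}(e))\otimes H^0(\Oc_{\Pp^1}(e'))\to H^0(\Oc_{\Pp^1}(e+e')),\qquad e,e'\ge0 .$$
So the tangent space is $\ker\tau$. Here $M=0$, and \eqref{eq:kertau} gives $\dim\ker\tau\le\rho_r(k)=\dim\B_r$. Thus $\B_r$ is a generically smooth component.

\smallskip\noindent
(ii) Let $\B$ be a component of type $r$. If $r>r_*$, then $\dim\B<\rho_{r_*}(k)$ by Proposition \ref{prop:all} and \eqref{eq:gap}. Suppose that $r=r_*$. Let $[E]\in\B$ be general, and let $\V$ be the sum of the summands of non-negative degree of $f_*E$. The rank $s\le r_*$ of $f^*\V\to E$ satisfies $k\le sa$, by Proposition \ref{prop:bound}-(iii). Hence $s=r_*$ and the map is injective. Therefore $\B=\B_{r_*}$.
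\end{proof}

\subsection{Components of higher type}

\begin{proposition}\label{prop:high}
Let $j$ be an integer such that $1\le j\le k/n$ and $j(j+g-\lceil\mu\rceil)+\nu(\lceil k/n\rceil-j)<g$. Then $B^k_{n,d}$ has a component of type $nj$.
\end{proposition}

\begin{proof}
Write $d=nq+t$ with $q=\lceil\mu\rceil-1$ and $1\le t\le n$. Write $k=k_1+\dots+k_n$ with $j\le k_i\le\lceil k/n\rceil$. The hypothesis and \eqref{eq:range} give $j<2/\varepsilon<\nu$.

Let $\V_i$ be the balanced bundle of rank $j$ with $\chi(\V_i)=k_i$. Let $\Q_i$ be the balanced bundle of rank $\nu-j$ with $\chi(\Q_i)=q-g+1-k_i$. The summands of $\V_i$ have degree $\ge0$. Those of $\Q_i$ have degree $\le-3$, because $\chi(\Q_i)\le-3\nu$. For $\mathcal E_i:=\V_i\oplus\Q_i$ we have
$$h^1(\mathcal E_i^\vee\otimes\mathcal E_i)=-\chi(\V_i,\Q_i)=j(j+g-1-q)+\nu(k_i-j)<g .$$
By Theorem \ref{thm:Lar}, there are pairwise non-isomorphic line bundles $L_i$ of degree $q$ with $f_*L_i\simeq\mathcal E_i$.

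Let $E$ be a general positive elementary transformation of length $t$ of $\bigoplus L_i$. It is stable by Theorem \ref{thm:known}-(ii). For $m\in\{-1,0,1\}$ we have $\sum_ih^1(L_i\otimes A^m)\ge n\ge t$, so Sect.~\ref{ss:elem} gives
$$h^0(E\otimes A^m)=\sum_ih^0(L_i\otimes A^m)=k+mnj .$$
Let $\B$ be a component of $B^k_{n,d}$ through $[E]$, let $r$ be its type, and let $E'$ be its general point. Then $h^0(E')=k$, and semicontinuity gives
$$k-r=h^0(E'\otimes A^\vee)\le k-nj,\qquad k+r\le h^0(E'\otimes A)\le k+nj .$$
Hence $r=nj$.
\end{proof}

\end{document}
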